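\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\Ql}{\mathbf Q_l}
\newcommand{\Zl}{\mathbf Z_l}
\newcommand{\sX}{\mathcal X}
\newcommand{\sL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}

\title{The length of the $l$-adic filtration on Chow groups\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be a finitely generated field of transcendence degree $r$ over $\bF_p$, let $X$ be a smooth projective variety over $k$, and let $l\ne p$ be a prime. The target of Jannsen's cycle map
$$c_n:\ CH^n(X)\otimes\bQ\to H^{2n}(X,\Ql(n))$$
carries the Hochschild-Serre filtration $F^\bullet$. Its inverse image is the {\it $l$-adic filtration} of the Chow group, and on passing to graded pieces one obtains the {\it higher Abel-Jacobi maps}
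$$d_n^i:\ F^iCH^n(X)\otimes\bQ\to H^i(k,H^{2n-i}(X^s,\Ql(n))).$$
Here $X^s$ is the base change of $X$ to a separable closure of $k$.

The conjectures of Beilinson and Bloch predict that $d_n^i=0$ for $i>r$. The cohomological dimension of $k$ is $r+1$, so the content of the prediction lies in the case $i=r+1$. Raskind ([R], Theorem 0.1) proved it for zero-cycles when $r=1$, assuming that regular proper models exist. We prove it for every $r$ and in every codimension, with no such assumption. For all but finitely many $l$ we also prove it with integral and with finite coefficients.

\head{Theorem 0.1}: Let $k$ be finitely generated of transcendence degree $r$ over $\bF_p$, and let $X$ be smooth and proper over $k$. There is a finite set of primes $\Sigma\ni p$, depending only on $X$, such that for every $n$ the image of
$$c_n:\ CH^n(X)\otimes\Lambda\to H^{2n}(X,\Lambda(n))$$
has zero intersection with $F^{r+1}$ in each of the following cases:

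(i) $\Lambda=\Ql$ and $l\ne p$;

(ii) $\Lambda=\Zl$ or $\bZ/l^m$, and $l\notin\Sigma$.

\noindent In particular, if $X$ is projective, then $d_n^i=0$ for all $n$ and all $i>r$.

\head{Corollary 0.2}: Let $X$ be smooth, projective and geometrically connected over a global field of characteristic $p$.

(i) In every codimension, the kernel of the $l$-adic Abel-Jacobi map $d_n^1$ equals the kernel of $c_n$.

(ii) If $n=\dim X$, the Albanese kernel $T(X)$ has finite image in $\prod_{l\ne p}H^{2n}(X,\Zl(n))$.

\medskip
The proof of Theorem 0.1 gives the same vanishing on a model $\sX\to S$ of $X$ over a small enough variety $S$ with function field $k$ (Theorem 4.4). The next result shows that in this form the bound is optimal for every $r$.

\head{Theorem 0.3}: Let $k$ be as in Theorem 0.1 and let $1\le i\le r$. There are a finite separable extension $k'$ of $k$, an elliptic curve $E$ over $k'$ and a zero-cycle $z$ on $E^i$ such that, for every $l\ne p$:

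(i) on every sufficiently small model, the $\Ql$-class of $z$ lies in $F^i$ and not in $F^{i+1}$;

(ii) if $i<r$ or $i\le4$, then $d_i^i(z)\ne0$.

\medskip
One may regard $E^i$ as a smooth projective $k$-scheme. Hence the largest $i$ for which some $d_n^i$ is nonzero over $k$ is exactly $r$ when $r\le4$, and it is $r-1$ or $r$ in general. We do not decide between these two values for $r\ge5$. The set $\Sigma$ cannot be omitted (Remark 2.4). We prove nothing over number fields, and nothing about the size of the kernel of $c_n$.

Raskind's argument combines a local study of zero-cycles, by means of curves passing through them, with a Hasse principle due to Jannsen. We use instead two hard Lefschetz theorems on a compactified family. The relative one splits a cycle class into components, compatibly with Frobenius. The one on the base shows that the component of index $r+1$ is a multiple of the hyperplane class of the base, so that it dies on an affine open set. No semisimplicity of Frobenius is needed. This distinguishes our result from those of Jannsen ([J2], \S12), Kahn [K] and Broe [Br]. They say much more about Chow groups over function fields, but they assume the conjectures of Tate and Beilinson or treat special varieties.

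Perverse sheaves were first used to extend cycle classes over a compactified base by Beilinson [B], in his construction of the height pairing; R\"ossler and Szamuely [RS] treat bases of any dimension. With $\Ql$-coefficients the two Lefschetz theorems are in [BBD]. With $\Zl$-coefficients we deduce what we need from theorems of Gabber [G] and of Cadoret, Hui and Tamagawa [CHT], by means of a cyclic cover of the base. A general integral decomposition theorem for large $l$, based on ultraproducts, has been announced by Cadoret and Zheng; we do not use it. The examples in Theorem 0.3 adapt Bloch's argument with the generic point [Bl] and Gabber's use of Tate curves in the appendix to [CT].

Section 2 defines the filtration and proves Theorem 0.3. Section 3 reduces Theorem 0.1 to the Lefschetz theorems, and \S4 establishes their integral forms. A lemma needed in \S2 is proved in the appendix.

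\section{Notation and Preliminaries}

We write $\bF$ for a finite field of characteristic $p$ and $\Gamma$ for its absolute Galois group. For an $\bF$-scheme $Z$ we put $\ov Z=Z\otimes\ov\bF$. Varieties need not be geometrically connected. Cohomology is continuous \'etale cohomology [J1], which may be computed on the pro-\'etale site [BS]. For varieties over $\bF$ or $\ov\bF$ it is ordinary $l$-adic cohomology. ``Almost all $l$'' means all primes outside a finite set containing $p$.

Perverse $\Zl$-sheaves are taken for the usual middle perversity ([BBD], 3.3 and 4.0). Such a sheaf is {\it torsion free} if multiplication by $l$ is injective on it. A complex $Q$ is perverse and torsion free exactly when $Q\otimes^L\bF_l$ is perverse. Every perverse $\Zl$-sheaf is a finite successive extension of a torsion free one and of perverse $\bF_l$-sheaves. The following facts therefore pass from $\bF_l$ to $\Zl$.

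\medskip\noindent
(i) If $Z$ is affine over $\ov\bF$ and $Q$ is perverse, then $H^s(Z,Q)=0$ for $s>0$ and $H^s_c(Z,Q)=0$ for $s<0$. If $Q$ is torsion free, so is $H^0_c(Z,Q)$ ([BBD], 4.1).

\medskip\noindent
(ii) The shifted nearby and vanishing cycle functors $R\Psi[-1]$ and $R\Phi[-1]$ are $t$-exact ([I], \S4).

\head{Theorem 1.1} (Gabber [G]; Cadoret, Hui and Tamagawa [CHT]):

(a) If $Z$ is smooth and projective over $\ov\bF$, then $H^*(Z,\Zl)$ is torsion free for almost all $l$.

(b) Let $Z\to S$ be smooth and projective, with $S$ a smooth connected variety over $\ov\bF$. Let $t\in S(\ov\bF)$ and $\Pi=\pi_1(S,t)$. For almost all $l$, the $\Pi$-module $H^*(Z_t,\bF_l)$ is semisimple and $H^*(Z_t,\Zl)^\Pi\to H^*(Z_t,\bF_l)^\Pi$ is surjective.

\medskip
By Nakayama's lemma it follows that, for almost all $l$,
\begin{equation}
M^\Pi\to M_\Pi\ \text{ is surjective for every direct summand $M$ of the $\Pi$-module $H^j(Z_t,\Zl)$.}
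\end{equation}

Let $Y$ and $B$ be smooth, projective and equidimensional over $\bF$ or $\ov\bF$. We call $g:Y\to B$ {\it good} if there are strict normal crossings divisors $D_B\subset B$ and $D_Y\supset g^{-1}(D_B)$ for which $(Y,D_Y)\to(B,D_B)$ is log smooth. We use the following refinement of de Jong's theorem on alterations.

\head{Theorem 1.2} (Illusie and Temkin [IT], Theorem 3.5): Let $Y_0\to B_0$ be a dominant morphism of integral projective $\bF$-schemes. There are projective alterations $Y\to Y_0$ and $B\to B_0$ and a good morphism $Y\to B$ compatible with them.

\medskip
Good morphisms satisfy Bertini's theorem. Call a smooth divisor $H\subset B$ {\it transversal} if $H+D_B$ has strict normal crossings. A general member of a very ample linear system over $\ov\bF$ is transversal.

\head{Lemma 1.3}: A good morphism $g$ is smooth over $B-D_B$. If $H$ is transversal, then $g^{-1}(H)$ is a smooth divisor and $g^{-1}(H)\to H$ is good.

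\head{Proof}: By log smoothness, $g^*\Omega^1_B(\log D_B)\to\Omega^1_Y(\log D_Y)$ is injective on every fibre. Over $B-D_B$ this map factors through $\Omega^1_Y$, which gives the first assertion. Let $\phi$ be a local equation of $H$. Along $H$, the form $d\phi$ is nonzero in the fibres of $\Omega^1_B(\log D_B)$. Hence $d(\phi\circ g)$ is nonzero in the fibres of $\Omega^1_Y(\log D_Y)$ along $g^{-1}(H)$. This says that $g^{-1}(H)+D_Y$ has strict normal crossings. Finally, log smoothness is preserved by base change.

\section{The filtration and its nonzero steps}

\noindent{\bf Definition 2.1}: For a smooth proper morphism $f:\sX\to S$, let $F^iH^{2n}(\sX,\Lambda(n))$ be the image of $H^{2n}(S,\tau_{\le2n-i}Rf_*\Lambda(n))$.

\medskip
This is the Leray filtration. For $S=\Spec k$ it is the Hochschild-Serre filtration. It is compatible with products, and with pullback along commutative squares. An isomorphism $Rf_*\Lambda\cong\bigoplus_jR^jf_*\Lambda[-j]$ gives
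\begin{equation}
F^iH^{2n}(\sX,\Lambda(n))=\bigoplus_{a\ge i}H^a(S,R^{2n-a}f_*\Lambda(n)).
\end{equation}
Such an isomorphism exists if $f$ is projective and $\Lambda=\Ql$ [D3]. Over a field, the projection of $F^i$ to the term $a=i$ defines $d_n^i$. By a {\it model} of $X/k$ we mean a smooth proper $\sX\to S$ with generic fibre $X$, where $S$ is a smooth $\bF_p$-variety with function field $k$.

Our examples all have the following form. Let $E$ be an elliptic curve over $S$, where $S$ is a smooth variety or the spectrum of a field, and let $P_1,\dots,P_i\in E(S)$. On the fibre power $E^i$ put
$$z=([P_1]-[0])\times\dots\times([P_i]-[0]).$$
The zero section and the K\"unneth formula provide a decomposition (2) for $E^i$, with any coefficients. The class of $[P]-[0]$ lies in $F^1$. Its image in $H^1(S,T_lE)$ is, up to sign, the Kummer class $\kappa(P)$: see [R], Appendix, and note that this can be checked at the generic point. Thus the class of $z$ lies in $F^i$, and its image in $F^i/F^{i+1}$ is, up to sign,
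$$\alpha=\kappa(P_1)\cup\dots\cup\kappa(P_i)\in H^i(S,(T_lE)^{\otimes i}).$$
The $\Ql$-class of $z$ lies outside $F^{i+1}$ exactly when $\alpha$ has infinite order.

\head{Proposition 2.2}: Let $1\le i<r$. There are $E$ and $P_1,\dots,P_i$ over a finitely generated field $k_0$ of transcendence degree $r$ over $\bF_p$ such that $\alpha$ has infinite order in $H^i(k_0,(T_lE)^{\otimes i})$ for every $l\ne p$.

\head{Proof}: Put $\Omega=\ov\bF_p((u_1))\cdots((u_i))((\tau))$, and let $E$ be the Tate curve over $\Omega$ with parameter $\tau$. If $j$ is its modular invariant, $E$ is defined over $\bF_p(j)$ by the equation
$$y^2+xy=x^3-\frac{36x+1}{j-1728},$$
since this curve has invariant $j$ and split multiplicative reduction at $j=\infty$. Let $P_a\in E(\Omega)=\Omega^*/\tau^{\bZ}$ be the class of $u_a$. The field generated by $j$ and the coordinates of the $P_a$ has transcendence degree at most $i+1$. Enlarge it inside $\Omega$ to a finitely generated field $k_0$ of transcendence degree $r$.

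Let $\Omega'=\Omega(\tau^{1/l^\infty})$. The Galois group of $\Omega'$ acts trivially on $T_lE$, and over $\Omega'$ the class $\kappa(P_a)$ is the image of $(u_a)\in H^1(\Omega',\Zl(1))$ under the inclusion $\Zl(1)\subset T_lE$. This Galois group is an extension of $\Zl(1)^i$ by a group of order prime to $l$, and the $(u_a)$ are the $i$ coordinates. Hence $(u_1)\cup\dots\cup(u_i)$ has infinite order, and so does $\alpha$.

\head{Proposition 2.3}: Let $E$ be an ordinary elliptic curve over $\bF=\bF_q$, let $B=E^i$ with $i\ge1$, and let $P_a\in E(B)$ be the projections. Then $\alpha$ has infinite order on every nonempty open subset of $B$. If $i\le4$, it has infinite order in $H^i(\bF(B),(T_lE)^{\otimes i})$.

\head{Proof}: The Kummer class of the identity map of $E$ becomes the canonical element of $H^1(\ov E,\Zl)\otimes T_lE$ over $\ov\bF$. So if a nonzero multiple of $\alpha$ vanishes on $\ov B-\ov Z$, with $Z$ closed and nowhere dense, then $H^1(\ov E,\Ql)^{\otimes i}$ lies in the image of $H^i_{\ov Z}(\ov B,\Ql)$. The eigenvalues of Frobenius on the last group are $q$ times algebraic integers. This follows from purity, applied to a smooth stratification of $Z$, and Deligne's integrality theorem [D1]. But one eigenvalue on $H^1(\ov E,\Ql)^{\otimes i}$ is a unit at a prime above $p$, because $E$ is ordinary. Hence no nonzero multiple of $\alpha$ vanishes on a dense open subset of $\ov B$. This proves the first assertion.

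For $i=4$ the second assertion now follows from the lemma in the appendix. For $i<4$ it follows from the case $i=4$, by pulling back to $\bF(E^4)$ and multiplying by the remaining Kummer classes.

\head{Proof of Theorem 0.3}: Use Proposition 2.2 if $i<r$, and Proposition 2.3 with $k_0=\bF(E^r)$ if $i=r$. Embed $k_0$ in an algebraic closure of $k$. After composing with a power of Frobenius we may assume that the image is separable over $k$. The compositum $k'=kk_0$ is then finite separable over $k$ and finite over $k_0$. By a trace argument, restriction from $k_0$ to $k'$ is injective on $\Ql$-cohomology, both for the fields and for sufficiently small models. This gives (ii), and it gives (i) when $i=r$. When $i<r$, (i) follows from (ii).

\head{Remark 2.4}: For any $r$ and any $l\ne p$, the conclusion of Theorem 0.1(ii) fails at $l$ for some $X$. Choose $\bF\supset\mu_l$, an elliptic curve $E_0/\bF$ with rational $l$-torsion, and a point $P_0\in E_0(\bF)$ outside $lE_0(\bF)$. Over $\Omega=\bF((u_1))\cdots((u_r))$, let $E_a$ be the Tate curve with parameter $u_a^l$, and let $P_a$ be its $l$-torsion point $u_a$. These data descend to a finitely generated field of transcendence degree $r$. All the $E_a[l]$ are trivial Galois modules over $\Omega$. The product of the $r+1$ Kummer classes modulo $l$ is a nonzero tensor times $\epsilon\cup(u_1)\cup\dots\cup(u_r)$, where $\epsilon$ generates $H^1(\bF,\bZ/l)$. This is nonzero. So the corresponding zero-cycle on $E_0\times\dots\times E_r$ has a nonzero class in $F^{r+1}$, with coefficients $\bZ/l$ and hence also with coefficients $\Zl$.

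\section{Reduction of the Main Theorem to Lefschetz properties}

Let $g:Y\to B$ be a good morphism over $\bF$, with $B$ connected of dimension $r$. Fix a projective embedding of $B$, with hyperplane class $h\in H^2(B,\Zl(1))$. Let $U$ be the complement in $B$ of $D_B$ and of a hyperplane which does not contain $B$. Then $U$ is affine, $g$ is smooth over $U$, and $h$ vanishes on $U$.

For $\Lambda=\Ql$ or $\Zl$ put $P^a={}^pH^a(Rg_*\Lambda)$, and consider the following properties.

\medskip\noindent
(L1) The $P^a$ are torsion free, and $Rg_*\Lambda\cong\bigoplus_aP^a[-a]$ in $D^b_c(B,\Lambda)$.

\smallskip\noindent
(L2) For all $a$, the map $h:H^{-1}(\ov B,P^a)\to H^1(\ov B,P^a(1))$ is bijective.

\smallskip\noindent
(L3) For all $n$, the coinvariants $H^{2n-1}(\ov Y,\Lambda(n))_\Gamma$ are zero.

\medskip
It is essential that the isomorphism in (L1) be defined over $\bF$.

\head{Proposition 3.1}: Assume (L1), (L2) and (L3). Let $\Lambda'=\Lambda$, or let $\Lambda=\Zl$ and $\Lambda'=\bZ/l^m$. Then for every noetherian $U$-scheme $S$, the image of
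$$H^{2n}(Y,\Lambda(n))\to H^{2n}(Y_S,\Lambda'(n))$$
has zero intersection with $F^{r+1}$.

\head{Proof}: By (L1), a class $\xi\in H^{2n}(Y,\Lambda(n))$ can be written
$$\xi=\sum_s\xi_s,\qquad \xi_s\in H^s(B,P^{2n-s}(n)).$$
On $U$ the sheaves $L^j=R^jg_*\Lambda$ are lisse, and $P^a=L^{a-r}[r]$. So $\xi_s$ restricts to an element of $H^{r+s}(U,L^{2n-r-s}(n))$. We claim that this element is zero for $s\ge1$.

For $s\ge2$ the whole group vanishes, since $\ov U$ is affine of dimension $r$ and $\Gamma$ has cohomological dimension one. For $s=1$ put $Q=P^{2n-1}(n)$. For $Q$ and its twists we have the exact sequences
$$0\to H^{j-1}(\ov B,Q)_\Gamma\to H^j(B,Q)\to H^j(\ov B,Q)^\Gamma\to0.$$
By (L2), the image of $\xi_1$ in $H^1(\ov B,Q)$ is $h\cup\ov\beta$ for a unique $\ov\beta\in H^{-1}(\ov B,Q(-1))$. By uniqueness $\ov\beta$ is $\Gamma$-invariant, so it lifts to some $\beta\in H^{-1}(B,Q(-1))$. The difference $\xi_1-h\cup\beta$ lies in $H^0(\ov B,Q)_\Gamma$. By (L1) this group is a direct summand of $H^{2n-1}(\ov Y,\Lambda(n))_\Gamma$, which is zero by (L3). Thus $\xi_1=h\cup\beta$, and this vanishes on $U$. The claim is proved.

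Now pull the isomorphism of (L1) back to $S$ and tensor it with $\Lambda'$. The $L^j$ are torsion free, so by proper base change we obtain a decomposition (2) for $Y_S\to S$ with coefficients $\Lambda'$. By the claim, the image of $\xi$ lies in the sum of the terms of index at most $r$. That sum is a complement to $F^{r+1}$.

\head{Lemma 3.2}: Properties (L1), (L2) and (L3) hold for $\Lambda=\Ql$ and every $l\ne p$. Property (L3) holds for $\Lambda=\Zl$ and almost all $l$.

\head{Proof}: Let $N=\dim Y$ and let $\eta$ be the class of an ample line bundle on $Y$. The relative hard Lefschetz theorem for pure perverse sheaves ([BBD], 5.4.10) says that the maps
\begin{equation}
\eta^a:\ P^{N-a}\to P^{N+a}(a)\qquad(a\ge0)
\end{equation}
are isomorphisms. Deligne's criterion [D3] is valid for any $t$-structure. Applied in $D^b_c(B,\Ql)$, it derives from (3) the decomposition in (L1). The $P^a$ are pure ([D2]; [BBD], 5.4.4), so the same Lefschetz theorem applied to $B\to\Spec\bF$ gives (L2).

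By the Weil conjectures, the determinant of $1-\mathrm{Frob}$ on $H^{2n-1}(\ov Y,\Ql(n))$ is a nonzero rational number independent of $l$. This gives (L3) for $\Ql$. Together with Theorem 1.1(a), it gives (L3) for $\Zl$ and almost all $l$.

\section{Integral Lefschetz Theorems and End of the Proof}

In 4.1, 4.2 and 4.3 all schemes are over $\ov\bF$, and we omit Tate twists.

\head{Lemma 4.1}: Let $g:Y\to B$ be good, and let $h$ be the hyperplane class of an embedding $B\subset\bP$. For almost all $l$ the following holds. If $P$ is a torsion free perverse $\Zl$-sheaf and some shift $P[-a]$ is a direct summand of $Rg_*\Zl$, then
$$h:\ H^{-1}(B,P)\to H^1(B,P)$$
is surjective.

\head{Proof}: We may assume $\dim B\ge1$. For $t$ in the dual projective space $\check\bP$, let $H_t\subset B$ be the corresponding hyperplane section and put $Y_t=g^{-1}(H_t)$. The $Y_t$ are the fibres of a morphism $Z\to\check\bP$, where $Z$ is a projective bundle over $Y$. By Lemma 1.3 this morphism is smooth over the dense open set $S$ on which $H_t$ is transversal. Fix $t\in S$, put $\Pi=\pi_1(S,t)$, and let $l$ be a prime for which (1) holds for this family.

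Put $M=H^{-1}(H_t,P)$ and $j=a-1$. Proper base change, applied to the universal hyperplane section of $B$, shows that $M$ is a direct summand of the $\Pi$-module $H^j(Y_t,\Zl)$. Let $\iota:H_t\to B$ be the inclusion. The class of the divisor $H_t$ defines a natural transformation $\iota^*\to\iota^![2]$. It is an isomorphism on $Rg_*\Zl$, by purity for the smooth divisor $Y_t\subset Y$. It is therefore an isomorphism on $P$. Thus $h$ factors as
$$H^{-1}(B,P)\xrightarrow{\ \rho\ }M\cong H^1_{H_t}(B,P)\xrightarrow{\ \gamma\ }H^1(B,P).$$
Here $\rho$ is a direct summand of the restriction map $H^j(Y,\Zl)\to H^j(Y_t,\Zl)$, and $\gamma$ is a direct summand of the Gysin map $H^j(Y_t,\Zl)\to H^{j+2}(Y,\Zl)$.

We show that $\rho$ has image $M^\Pi$. The global invariant cycle theorem, a consequence of [BBD], 5.3.8 and 5.4.5, says that $H^j(Y_t,\Ql)^\Pi$ is the image of $H^j(Z,\Ql)$. This is also the image of $H^j(Y,\Ql)$, because $H^*(Z,\Ql)$ is generated over $H^*(Y,\Ql)$ by the hyperplane class of $\check\bP$, which vanishes on $Y_t$. So the image of $\rho$ has finite index in $M^\Pi$. On the other hand, the cokernel of $\rho$ embeds in $H^0_c(B-H_t,P)$, which is torsion free by \S1(i). Hence the image is all of $M^\Pi$.

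The map $\gamma$ is surjective, since $H^1(B-H_t,P)=0$ by \S1(i). It factors through $M_\Pi$, because the Gysin map is the stalk of a morphism of lisse sheaves on $S$ with constant target. By (1), the composite $\gamma\rho$ is surjective.

\medskip
The next statement is known, but it is quickly derived from Lemma 4.1.

\head{Lemma 4.2}: Let $Z$ be smooth and projective of pure dimension $e$, and let $\eta$ be an ample class. For almost all $l$, the maps $\eta^a:H^{e-a}(Z,\Zl)\to H^{e+a}(Z,\Zl)$ are bijective.

\head{Proof}: We may replace $\eta$ by a very ample multiple. Injectivity follows from the hard Lefschetz theorem over $\Ql$ [D2] and Theorem 1.1(a). Surjectivity for $a=1$ is Lemma 4.1, with $g$ the identity and $P=\Zl[e]$. For $a\ge2$, the weak Lefschetz theorem identifies the map with $\eta^{a-1}$ on a smooth hyperplane section, and we conclude by induction on $e$.

\head{Proposition 4.3}: Let $g:Y\to B$ be good, let $N=\dim Y$, and let $\eta$ be an ample class on $Y$. For almost all $l$, the sheaves $P^a={}^pH^a(Rg_*\Zl)$ are torsion free and the maps (3) are isomorphisms.

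\head{Proof}: We use induction on $\dim B$. The case $\dim B=0$ is Theorem 1.1(a) together with Lemma 4.2. In general, call {\it defects} the kernels of $l$ on the $P^a$ and the kernels and cokernels of the maps (3). We must show that all defects vanish.

Choose a prime $\nu\ne p$, a very ample line bundle $A$ on $B$, and a section of $A^{\otimes\nu}$ whose divisor $H$ is transversal. Extracting a $\nu$-th root of the section gives a cyclic cover $\sigma:\widetilde B\to B$. Cover $B$ by open sets on which $\sigma$ is given by $y^\nu=\phi$, with $\phi$ an equation of $H$. By Lemma 1.3, $\widetilde Y=Y\times_B\widetilde B$ is smooth and projective of pure dimension $N$. It is finite over $Y$, so $\eta$ is ample on it. We take $l\ne\nu$ such that the proposition holds for $g^{-1}(H)\to H$, and such that Theorem 1.1(a) and Lemma 4.2 hold for $\widetilde Y$.

Write $\iota:H\to B$ and $j:B-H\to B$ for the inclusions. Then $\sigma_*\Zl=\Zl\oplus j_!\sL$, where $\sL$ is lisse of rank $\nu-1$.

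Let $\mathcal C$ be the category of complexes $Q\in D^b_c(B,\Zl)$ whose vanishing cycles along $H$ are zero for each of the chosen functions $\phi$. It is a triangulated subcategory, and by \S1(ii) it is stable under perverse truncation. It contains $Rg_*\Zl$, since $g$ is proper and $\phi\circ g$ is smooth along $g^{-1}(H)$. Hence it contains the $P^a$ and all the defects. We use two functors which are $t$-exact on $\mathcal C$.

The first is $\iota^*[-1]$. On $\mathcal C$ it agrees with $R\Psi[-1]$, so it is $t$-exact. By proper base change it takes the defects of $g$ to those of $g^{-1}(H)\to H$, which are zero. So the support of every defect is disjoint from the ample divisor $H$, and is therefore finite.

The second is
$$\Theta(Q)=R\Gamma_c(B-H,Q\otimes\sL).$$
Locally $\sL$ is the pullback by $\phi$ of a lisse sheaf $\sL_0$ on $\mathbf G_m$. The inertia group $I$ at $0$ acts on $\sL_0$ through $\mu_\nu$ and has no invariants. As $\nu\ne l$, it follows that $R\Gamma(I,\sL_0)=0$. For $Q\in\mathcal C$ and $x\in H$ we have $(R\Psi Q)_x=Q_x$, with trivial action of $I$. Hence
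$$Rj_*(Q\otimes\sL)_x=R\Gamma(I,Q_x\otimes\sL_0)=0.$$
Thus $\Theta(Q)=R\Gamma(B-H,Q\otimes\sL)$. Since $B-H$ is affine, \S1(i) shows that $\Theta(Q)$ is concentrated in degree zero when $Q\in\mathcal C$ is perverse. So $\Theta$ is $t$-exact on $\mathcal C$.

In particular $\Theta(P^a)=H^a(\Theta(Rg_*\Zl))$. This is a direct summand of $H^a(\widetilde Y,\Zl)$, compatibly with $\eta$. By our choice of $l$ these groups are torsion free, and $\Theta$ takes the maps (3) to isomorphisms. By exactness, $\Theta(Q)=0$ for every defect $Q$. But $Q$ has finite support in $B-H$, so $\Theta(Q)=\bigoplus_xQ_x\otimes\sL_x$. Therefore $Q=0$.

\medskip
We can now prove Theorem 0.1, in the following stronger form.

\head{Theorem 4.4}: Let $k$ and $X$ be as in Theorem 0.1. There are a model $\sX\to U_0$ of $X$ and a finite set of primes $\Sigma\ni p$ with the following property. Let $S$ be a nonempty open subset of $U_0$ or its generic point, and let $\Lambda$ be as in (i) or (ii) of Theorem 0.1. Then for every $n$, the image of
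$$CH^n(\sX_S)\otimes\Lambda\to H^{2n}(\sX_S,\Lambda(n))$$
has zero intersection with $F^{r+1}$.

\head{Proof}: We may assume that $X$ is connected. Take $\bF=\bF_p$, and let $B_0$ be an integral projective $\bF$-scheme with function field $k$. By Chow's lemma there is a birational morphism $X_1\to X$ with $X_1$ integral and projective over $k$. Let $Y_0$ be the closure of $X_1$ in a projective space over $B_0$. Theorem 1.2 gives a good morphism $g:Y\to B$ above $Y_0\to B_0$, and we may take $Y$ and $B$ connected. Define $U\subset B$ as in \S3.

Choose a smooth dense open subset $U_0\subset B_0$ with three properties: its inverse image in $B$ lies in $U$; the variety $X$ has a model $\sX\to U_0$; and the map from the generic fibre of $Y$ to $X$ extends to
$$\pi:\ Y\times_{B_0}U_0\to\sX.$$
Then $\pi$ is a proper, generically finite morphism of smooth connected $\bF$-varieties, of some degree $\delta$.

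Properties (L1), (L2) and (L3) hold for $\Ql$ by Lemma 3.2. They also hold for $\Zl$ and almost all $l$. Indeed, take $\eta$ defined over $\bF$. The assertions of Proposition 4.3 can be checked over $\ov\bF$, so they hold on $B$, and Deligne's criterion gives (L1). The map in (L2) is then surjective by Lemma 4.1. It is injective because it is so over $\Ql$ and its source, a summand of $H^*(\ov Y,\Zl)$, is torsion free. Property (L3) is in Lemma 3.2. Let $\Sigma$ consist of $p$, the primes dividing $\delta$, and the primes just excluded.

Poincar\'e duality provides a trace map $R\pi_*\Lambda\to\Lambda$ whose composite with $\Lambda\to R\pi_*\Lambda$ is multiplication by $\delta$, a unit of $\Lambda$. Put $S'=S\times_{B_0}B$, which is a $U$-scheme. Restricting the two maps to $\sX_S$, we see that
$$\pi^*:\ H^{2n}(\sX_S,\Lambda(n))\to H^{2n}(Y_{S'},\Lambda(n))$$
is injective.

Now let $z\in CH^n(\sX_S)\otimes\Lambda$ have its class in $F^{r+1}$. Extend $z$ to $\sX$, pull it back by $\pi$, and extend the result to $Y$ by taking closures. This shows that $\pi^*c_n(z)$ comes from $H^{2n}(Y,\Ql(n))$ in case (i), and from $H^{2n}(Y,\Zl(n))$ in case (ii). It also lies in $F^{r+1}$ for the morphism $Y_{S'}\to S'$. By Proposition 3.1 it is zero, and hence $c_n(z)=0$.

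\head{Proof of Corollary 0.2}: The kernel of $d_n^1$ is $c_n^{-1}(F^2)$, so (i) is the case $r=1$ of Theorem 0.1(i).

For (ii), let $I_l$ be the image of $CH^n(X)\otimes\Zl$ in $H^{2n}(X,\Zl(n))$. It is a finitely generated $\Zl$-module, since it lies in the image of the cohomology of a model. The map $d_n^1$ kills $T(X)$ ([R], Appendix). By (i), $T(X)$ therefore maps to the torsion subgroup of $I_l$, which is finite.

It remains to show that $I_l$ is torsion free for almost all $l$. Put $M=H^{2n-1}(X^s,\Zl(n))$. For $l\notin\Sigma$ we have $I_l\cap F^2=0$, so $I_l$ is an extension of a submodule of $H^{2n}(X^s,\Zl(n))$ by a submodule of $H^1(k,M)$. Apply Theorem 1.1(a) to the fibre of a projective model at a closed point $x$. It shows that $H^*(X^s,\Zl)$ is torsion free for almost all $l$. The determinant of $1-\mathrm{Frob}_x$ on $M\otimes\Ql$ is a nonzero rational number independent of $l$. Hence $H^0(k,M/l)=0$ for almost all $l$, and then $H^1(k,M)$ is torsion free as well.

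\section*{Appendix}

Continuous cohomology does not commute with passage to the generic point. So a class which survives on every open subset of a variety might still vanish over its function field. The following lemma, used in Proposition 2.3, limits this in degree four.

\head{Lemma}: Let $B$ be a smooth connected variety over $\bF$ with function field $K$. Let $T$ be a free $\Zl$-module of finite rank with a continuous action of $\Gamma$, pure of weight $-4$. If $\alpha\in H^4(B,T)$ vanishes in $H^4(K,T)$, then $\alpha$ vanishes on a dense open subset of $\ov B$.

\head{Proof}: For a smooth connected $\bF$-variety $W$ with function field $L$, put
$$\widetilde H^a(L,T(j))=\varinjlim H^a(W',T(j)),$$
where $W'$ runs over the nonempty open subsets of $W$. Purity gives the coniveau spectral sequence (compare [BO])
$$E_1^{c,b}=\bigoplus_{x\in W^{(c)}}\widetilde H^{b-c}(\bF(x),T(j-c))\Longrightarrow H^{c+b}(W,T(j)).$$
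Its abutment is finitely generated over $\Zl$, and $E_1^{c,b}=0$ for $b<c$. Call a $\Zl$-module {\it reduced} if it has no nonzero $l$-divisible submodule. Finitely generated modules are reduced, and the property passes to submodules, direct sums and extensions.

We first show that, for every $L$, the module $\widetilde H^a(L,T(j))$ is reduced if $a\le2$, and also if $a=3$ and $j\ne0$. This is clear for $a=0$, and we proceed by induction. In the stated range, $d_1$ is the only differential leaving $E^{0,a}$ which can be nonzero. For $a\le2$ this holds for degree reasons. For $a=3$ it holds because $T(j-2)$ has weight $-2j\ne0$, so that $E_1^{2,2}=0$. We thus have an exact sequence
$$H^a(W,T(j))\to\widetilde H^a(L,T(j))\to\bigoplus_{x\in W^{(1)}}\widetilde H^{a-1}(\bF(x),T(j-1)),$$
which gives the inductive step.

Let $\Delta$ be the kernel of $\widetilde H^4(K,T)\to H^4(K,T)$. It is $l$-divisible, as observed for Tate twists in [K], \S3. Indeed, the map $\varinjlim R\Gamma(W',T)\to R\Gamma(K,T)$, with $W'$ open in $B$, is a quasi-isomorphism modulo $l$. So $l$ is invertible on the cohomology of its cone, and $\Delta$ is a quotient of one of these cohomology groups.

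Now take $W=B$ and $j=0$, and let $\ov E$ be the corresponding spectral sequence for $\ov B$. The module $E_1^{1,4}$ is a direct sum of modules $\widetilde H^3(\bF(x),T(-1))$, so it is reduced. Hence $\Delta\subset E_2^{0,4}$. In both spectral sequences, the only further differential which can leave this position is $d_2$, with target in position $(2,3)$.

The map $E_1^{2,3}\to\ov E_1^{2,3}$ is zero. To see this, note that $T(-2)$ has weight zero. For a smooth $\bF$-variety $W'$, the group $H^1(\ov{W'},T(-2))$ is therefore torsion free with weights at least $1$ [D2], and so it has no $\Gamma$-invariants.

It follows that the image of $\Delta$ in $\ov E_2^{0,4}$ lies in $\ov E_\infty^{0,4}$. This is a finitely generated $\Zl$-module and $\Delta$ is $l$-divisible, so the image is zero. Since the class of $\alpha$ belongs to $\Delta$, the lemma follows.

\section*{References}
\parindent=0cm \parskip=5pt

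[B] Beilinson, A. {\em Height pairing between algebraic cycles}, Contemporary Mathematics {\bf 67} (1987), 1--24

[BBD] Beilinson, A., Bernstein, J. and Deligne, P. {\em Faisceaux pervers}, Ast\'erisque {\bf 100} (1982)

[BS] Bhatt, B. and Scholze, P. {\em The pro-\'etale topology for schemes}, Ast\'erisque {\bf 369} (2015), 99--201

[Bl] Bloch, S. {\bf Lectures on Algebraic Cycles}, Duke University 1980

[BO] Bloch, S. and Ogus, A. {\em Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 181--201

[Br] Broe, M. {\em On the Beilinson-Bloch conjecture over function fields}, arXiv:2505.00696

[CHT] Cadoret, A., Hui, C.-Y. and Tamagawa, A. {\em Geometric monodromy -- semisimplicity and maximality}, Annals of Math. {\bf 186} (2017), 205--236

[CT] Colliot-Th\'el\`ene, J.-L. {\em Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O. Gabber, Enseign. Math. {\bf 48} (2002), 127--146

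[D1] Deligne, P. {\em Th\'eor\`eme d'int\'egralit\'e}, \S5 of Expos\'e XXI in {\bf SGA 7 II}, Lecture Notes in Mathematics 340, Springer 1973

[D2] Deligne, P. {\em La conjecture de Weil II}, Publ. Math. I.H.E.S. {\bf 52} (1980), 137--252

[D3] Deligne, P. {\em D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, in {\bf Motives}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 115--128

[G] Gabber, O. {\em Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e}, C. R. Acad. Sci. Paris {\bf 297} (1983), 179--182

[I] Illusie, L. {\em Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque {\bf 223} (1994), 9--57

[IT] Illusie, L. and Temkin, M. {\em Gabber's modification theorem (log smooth case)}, Expos\'e X in Ast\'erisque {\bf 363--364} (2014)

[J1] Jannsen, U. {\em Continuous \'etale cohomology}, Math. Annalen {\bf 280} (1988), 207--245

[J2] Jannsen, U. {\bf Mixed Motives and Algebraic K-Theory}, Lecture Notes in Mathematics 1400, Springer 1990

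[K] Kahn, B. {\em On the injectivity and non-injectivity of the $l$-adic cycle class maps}, in {\bf Moduli, Motives and Bundles}, Cambridge University Press; arXiv:2307.13281

[R] Raskind, W. {\em Higher $l$-adic Abel-Jacobi mappings and filtrations on Chow groups}, Duke Math. J. {\bf 78} (1995), 33--57; arXiv:alg-geom/9412001

[RS] R\"ossler, D. and Szamuely, T. {\em A generalization of Beilinson's geometric height pairing}, Documenta Math. {\bf 27} (2022)

\end{document}
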